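\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{que}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\mc}{\mathcal}

\title[Pseudo-Anosov dynamics from finite intersections]{Pseudo-Anosov dynamics from finite intersections of stable and unstable continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: Primary 37B45; Secondary 37E30.}
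\keywords{cw-expansiveness, classification, pseudo-Anosov, spines.}

\begin{document}

\begin{abstract}
We extend the Hiraide--Lewowicz theorem to all pseudo-Anosov maps, with singularities of any number of prongs. A surface homeomorphism is pseudo-Anosov, $1$-prongs allowed, if and only if it is non-wandering, cw$_F$-expansive, and has finitely many spines. With no hypothesis on the spines, every non-wandering cw$_N$-expansive surface homeomorphism is affine in a canonical flat structure of finite area, defined off a totally disconnected set, and the area is a measure of maximal entropy. No local product structure is assumed. An explicit example on the sphere shows that the singular set can be infinite.
\end{abstract}

\maketitle

\section{Introduction}

Pseudo-Anosov maps are defined by geometric data: two transverse measured foliations, one stretched and the other contracted by a factor $\lambda>1$ \cite{FLP}. Hiraide \cite{Hi} and Lewowicz \cite{Le} showed that a single topological condition produces these data, since every expansive surface homeomorphism is pseudo-Anosov. In this paper surfaces are closed and connected, and need not be orientable. Hyperbolic automorphisms of the torus count as pseudo-Anosov.

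Expansiveness accounts for only part of Thurston's theory. A pseudo-Anosov map of a punctured surface, such as one coming from a braid, may have $1$-prong singularities at the punctures. These singularities are called spines, and they destroy expansiveness. The map remains continuum-wise expansive in the sense of Kato \cite{K1}, and small stable and unstable continua meet in at most two points. Artigue \cite{Ar} called a continuum-wise expansive homeomorphism cw$_F$-expansive if these intersections are finite, and cw$_N$-expansive if they have at most $N$ points. He proved that on surfaces the stable continua are then dendrites and that cw$_1$-expansive homeomorphisms are expansive. He left the classification of cw$_F$-expansive homeomorphisms open.

That classification is known under two additional hypotheses. Artigue, Pacifico and Vieitez \cite{APV} proved that non-wandering $2$-expansive homeomorphisms are expansive, so that spines do not occur. Arruda, Carvalho, Oprocha and Sarmiento \cite{ACOS}, building on \cite{ACS}, assumed the cw-local-product-structure of \cite{ACCV}. They obtained exactly the pseudo-Anosov maps all of whose singularities are spines, and showed that these are the linear maps of the torus and the quotients of affine toral maps on the sphere. The product structure excludes singularities with three or more prongs, just as expansiveness excludes spines. A pseudo-Anosov map with singularities of both kinds is covered by neither theorem.

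\begin{que}
Which dynamical property characterizes all pseudo-Anosov maps, and what is a cw$_F$-expansive homeomorphism when no product structure is given?
\end{que}

Our first result answers the first part. For a cw$_F$-expansive homeomorphism, a spine is an endpoint of a stable or unstable leaf (Definition \ref{def:spine}).

\begin{mainthm}\label{A}
A surface homeomorphism is pseudo-Anosov, with $1$-prongs allowed, if and only if it is non-wandering, cw$_F$-expansive, and has finitely many spines.
\end{mainthm}

The recurrence hypothesis is needed: the $2$-expansive example of \cite{APV} has wandering points and no spines. Our second result answers the second part for non-wandering homeomorphisms, with no assumption on the spines.

\begin{mainthm}\label{B}
Let $f\colon S\to S$ be a non-wandering cw$_F$-expansive surface homeomorphism. There is a compact invariant totally disconnected set $\Sigma$ such that the stable and unstable continua define two transverse $C^0$ foliations of $S\setminus\Sigma$. If $f$ is cw$_N$-expansive for some $N$, then $\lambda=\exp h_{\rm top}(f)$ satisfies $1<\lambda<\infty$, and the following hold.
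\begin{enumerate}
\item $S\setminus\Sigma$ has an atlas with transition maps $(x,y)\mapsto(\pm x+a,\pm y+b)$ in which horizontal lines are unstable, vertical lines are stable, and $f$ has the form
$$(x,y)\mapsto(\pm\lambda x+a,\ \pm\lambda^{-1}y+b).$$
\item The area of $S\setminus\Sigma$ is finite, and the normalized area is a measure of maximal entropy.
\item This flat structure is unique up to rescaling the two coordinates. In particular, every topological conjugacy between two such homeomorphisms is affine off the singular sets.
\end{enumerate}
\end{mainthm}

Affine surface homeomorphisms with infinitely many singularities were constructed by de Carvalho and Hall \cite{CH}, and a measurable version was studied by Boyland, de Carvalho and Hall \cite{BCH}. In those works the flat structure comes from a construction or is part of the definition. Theorem \ref{B} derives it from topological dynamics alone. We do not claim (1)--(3) when the intersections are finite but unbounded. Our last result, whose construction is in the style of \cite{CH}, shows that Theorem \ref{B} goes beyond pseudo-Anosov maps and that the hypothesis on spines in Theorem \ref{A} is needed.

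\begin{mainthm}\label{C}
For some $N$, the sphere admits a non-wandering cw$_N$-expansive homeomorphism with infinitely many spines.
\end{mainthm}

The main difficulty is to find one open set with a product structure, because a priori the unstable leaves could fold over the stable ones everywhere. We show that folds cannot be nested indefinitely in alternating directions, so that in some region they all point the same way. The dynamics carries part of this region back into itself with the direction reversed, and there no fold can exist. The transverse measures are then obtained by counting intersections, in the spirit of Margulis \cite{Ma}.

\vspace{0.3cm}
\noindent\textbf{Organization of the paper.}
Section 2 contains the definitions and shows that the orbit of every nontrivial continuum is dense. In Section 3 we construct the foliations, and in Section 4 we construct the transverse measures and complete the proof of Theorem \ref{B}. Theorem \ref{A} is proved in Section 5 and Theorem \ref{C} in Section 6. An appendix provides the branched coverings used in Section 5.

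\section{Density of stable/unstable continua}

In this section, we introduce plaques and prove that proper compact invariant sets are totally disconnected. Let $f\colon S\to S$ be a homeomorphism of a surface with a Riemannian metric. A continuum is a nonempty compact connected set, and it is nontrivial if it is not a point. Limits of continua are taken in the Hausdorff metric. Each statement about stable continua has an unstable counterpart, obtained by replacing $f$ with $f^{-1}$.

\begin{definition}[Stable/unstable continua]
A continuum $C$ is \emph{stable} if $\diam f^n(C)\to0$ as $n\to+\infty$, and \emph{unstable} if this holds as $n\to-\infty$.
\end{definition}

Subcontinua, iterates, and finite connected unions of stable continua are stable.

\begin{definition}[cw-, cw$_F$- and cw$_N$-expansiveness]
We say that $f$ is \emph{cw-expansive} if there is $c>0$ such that every continuum $C$ with $\diam f^n(C)\le c$ for all $n\in\Z$ is a point. It is \emph{cw$_F$-expansive} (resp.\ \emph{cw$_N$-expansive}) if $c$ can be chosen so that $A\cap B$ is finite (resp.\ has at most $N$ points) whenever $A$ and $B$ are continua with $\diam f^n(A)\le c$ and $\diam f^{-n}(B)\le c$ for all $n\ge0$.
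\end{definition}

\begin{definition}[Spines]\label{def:spine}
A point is a \emph{spine} if it is not an interior point of any stable arc, or is not an interior point of any unstable arc.
\end{definition}

We call $f$ \emph{non-wandering} if all points of $S$ are non-wandering. The recurrent points are then dense. From now until the end of Section 4, $f$ is non-wandering and cw$_F$-expansive, with constant $c$. The next lemma is essentially due to Kato \cite{K1,K2}; see also \cite[Section 2.3]{Ar}.

\begin{lemma}\label{kato}
For every $\eps>0$ there is $\delta>0$ such that every continuum $C$ with $\diam C\le\delta$ and $\diam f^n(C)\le\delta$ satisfies $\diam f^j(C)\le\eps$ for $0\le j\le n$. Moreover, there is $r>0$ with the following properties.
\begin{enumerate}
\item The stable continua of diameter at most $r$ form a compact family, and the diameters of their forward iterates are at most $c$ and tend to $0$ uniformly.
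\item If $\diam C\le r$ and $C$ is not stable, then $\diam f^n(C)>r$ for all large $n$.
\item If $C_k$ and $f^{-n_k}(C_k)$ have diameter at most $r$ and $n_k\to\infty$, then every limit of $(C_k)$ is unstable.
\item Every point lies in a stable continuum of diameter $r$.
\item A continuum that is both stable and unstable is a point, and stable continua are nowhere dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the first assertion fails for some $\eps\le c$. Passing to subcontinua, we find $C_k$ and $n_k$ such that the diameters of $C_k$ and $f^{n_k}(C_k)$ tend to $0$ and $\max_{0\le j\le n_k}\diam f^j(C_k)=\eps$. The maximum is attained at times $j_k$ with $j_k\to\infty$ and $n_k-j_k\to\infty$. A limit of $f^{j_k}(C_k)$ contradicts the choice of $c$.

The same limit argument shows that the continua whose forward iterates all have diameter at most $c$ shrink uniformly. Taking $r$ below the number $\delta$ associated with $\eps=c$ gives (1)--(3) and the first part of (5). After decreasing $r$, (4) is \cite[Theorem 1.6]{K2}. By the unstable version of (4), every nonempty open set contains a nontrivial unstable continuum, which gives the rest of (5).
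\end{proof}

We fix $r$ smaller than the injectivity radius of $S$. We also use the following result.

\begin{theorem}[Artigue {\cite[Theorem 6.7.1]{Ar}}]\label{dendrite}
The stable and unstable continua of a cw$_F$-expansive surface homeomorphism are dendrites, that is, they are locally connected and contain no simple closed curve.
\end{theorem}

The result is stated there for small continua, and the general case follows by iteration. A dendrite is a finite union of small continua, so any stable continuum meets any unstable continuum in a finite set.

\begin{definition}[Plaques]
A \emph{small disc} is a closed topological disc $D\subset S$ with $\diam D\le r/4$. We regard it as a subset of the plane. Its \emph{stable plaques} are the maximal stable continua contained in $D$. A \emph{crosscut} of $D$ is an arc in $D$ that meets $\partial D$ exactly in its two endpoints.
\end{definition}

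By Lemma \ref{kato}, the stable plaques form an upper semicontinuous decomposition of $D$, and each of them meets $\partial D$. The following observation is also in \cite{Ar}.

\begin{lemma}\label{quotient}
The space $T$ of stable plaques of a small disc $D$ is a dendrite.
\end{lemma}

\begin{proof}
The projection $\pi\colon D\to T$ is monotone, and $T$ is a Peano continuum. The preimage of a compact subset of $T$ does not separate the plane, since any other point of $D$ is joined to $\partial D$ by its plaque. If $T$ contained a simple closed curve, its preimage would be the union of two continua with disconnected intersection. Such a union separates the plane by Janiszewski's theorem \cite[\S61]{Ku}.
\end{proof}

We call $T$ the \emph{stable dendrite} of $D$. Two distinct plaques are separated in $D$ by each plaque in the interior of the arc of $T$ between them. A plaque $\alpha$ that separates two interior points of $D$ contains a crosscut separating them, because the Peano continuum $\alpha\cup\partial D$ contains a simple closed curve that does so. In particular, every nonempty open subset of $\interior D$ meets a stable crosscut and an unstable crosscut.

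The main result of this section is the following. Regions bounded by two stable and two unstable continua are used in a similar way in \cite{GT}.

\begin{proposition}\label{dense}
Every compact invariant set $K\ne S$ is totally disconnected.
\end{proposition}

\begin{proof}
We first show that a compact invariant set $K$ containing a nontrivial continuum has interior points. By Lemma \ref{kato}(2) and (3), $K$ contains a nontrivial stable or unstable continuum, and we may assume it is unstable. It has arbitrarily many pairwise disjoint nontrivial subcontinua. Iterating them forward, we see that $K$ contains arbitrarily many pairwise disjoint unstable continua of diameter $r/20$. By compactness, there is an unstable continuum $\beta$ of this diameter that is approximated arbitrarily well by pairs of disjoint unstable continua $\beta_0,\beta_1\subset K$.

Let $D$ be a small disc with $\beta\subset\interior D$, and let $\pi\colon D\to T$ be the projection to its stable dendrite. The continuum $\pi(\beta)$ is nontrivial, so it contains an arc. Let $\alpha_0,\alpha_1$ be two plaques in the interior of this arc. If $\beta_0,\beta_1$ are close to $\beta$, each of them meets both plaques. The continua $\alpha_0\cup\beta_0$ and $\alpha_1\cup\beta_1$ have disconnected intersection, so the complement of their union has a bounded component $W\subset D$. The stable plaque of any $y\in W$ meets $\partial W$, and hence meets $K$. Thus $\omega(y)\subset K$. Since recurrent points are dense, $W\subset K$.

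If moreover $K\ne S$, then $\partial K$ separates $S$ and therefore contains a nontrivial continuum. But $\partial K$ is compact, invariant and has empty interior, which contradicts what we just proved.
\end{proof}

\begin{corollary}\label{generic}
Let $C$ be a continuum that is not stable. Then every nonempty open set meets $f^n(C)$ for infinitely many $n\ge0$. In every arc of the stable dendrite of a small disc, the plaques $\alpha$ with $\omega(\alpha)=S$ form a residual set.
\end{corollary}

\begin{proof}
The $\omega$-limit set of $C$ contains a nontrivial continuum, so it equals $S$. This applies to the preimage of any arc of the stable dendrite. Plaques shrink uniformly. Hence, for each nonempty open set $U$ and each $m$, the plaques $\alpha$ with $f^n(\alpha)\subset U$ for some $n\ge m$ form an open and dense subset of the arc.
\end{proof}

\section{Foliations off a totally disconnected set}

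In this section, we prove the first assertion of Theorem \ref{B}.

\begin{definition}[Rectangles and boxes]
A \emph{rectangle} is a small disc whose boundary consists of two stable arcs and two unstable arcs, in alternation. A \emph{box} is a small disc with a homeomorphism onto $[0,1]^2$ under which the horizontal segments are unstable continua and the vertical segments are stable continua. A point is \emph{regular} if it is interior to a box. The set of non-regular points is denoted by $\Sigma$.
\end{definition}

Since plaques are nowhere dense, the plaques of a box are exactly its horizontal and vertical segments. So the stable and unstable continua define two transverse foliations of $S\setminus\Sigma$. The set $\Sigma$ is compact and invariant. The main result of this section is:

\begin{theorem}\label{foliation}
There exists a box. Consequently, $\Sigma$ is totally disconnected.
\end{theorem}

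The second statement follows from the first and Proposition \ref{dense}.

Fix a small disc $D$, the projection $\pi\colon D\to T$ to its stable dendrite, and an arc $I\subset T$, which we identify with $[0,1]$. Write $\alpha_t=\pi^{-1}(t)$ for $t\in I$. The \emph{height} $h\colon D\to[0,1]$ is the composition of $\pi$ with the retraction sending each point of $T$ to the first point of $I$ on its way to $I$. It is continuous and constant on stable plaques. For $0<t<1$, the sets $\{h<t\}$ and $\{h>t\}$ are open in $D$, and their boundaries in $D$ lie in $\alpha_t$.

An unstable arc in $D$ has a \emph{dip} if $h$ takes on it a value smaller than both values at the endpoints. It has a \emph{bump} if $h$ takes a value larger than both. We look for an open set containing neither.

\begin{definition}[Sectors]
Let $0<t<1$, and let $\beta_1,\dots,\beta_k$ be unstable plaques of $D$. A bounded component $V$ of the complement of $\alpha_t\cup\beta_1\cup\dots\cup\beta_k$ in the plane is a \emph{positive sector} if $h>t$ on $V$, and a \emph{negative sector} if $h<t$ on $V$. We call $t$ its \emph{level} and $\beta_1,\dots,\beta_k$ its \emph{walls}.
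\end{definition}

This extends the bi-asymptotic sectors of \cite{APV}. A sector is contained in $\interior D$. An unstable arc in $D$ that starts in $V$ is disjoint from the walls, so it can leave $V$ only through $\alpha_t$.

\begin{lemma}\label{subsector}
Let $V$ be a sector or $\interior D$, and let $\gamma\subset V$ be an unstable arc with a dip (resp.\ a bump). Then there is a negative (resp.\ positive) sector $V_1$ whose level belongs to $h(\gamma)$ and such that $h(V_1)\subset h(\gamma)$. If $V$ is a sector, we can require $\overline{V_1}\subset V$.
\end{lemma}

\begin{proof}
We treat a dip. Choose $s$ larger than $\min_\gamma h$ and smaller than the heights of the endpoints. There is a subarc $\gamma'$ with endpoints on $\alpha_s$ and with $h<s$ on its interior. Together with an arc of $\alpha_s$, it bounds an open disc $G$. Every stable plaque meeting $G$ meets $\partial G$. Hence, on $G\setminus\alpha_s$, the height is smaller than $s$ and takes values in $h(\gamma)$.

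Let $\beta$ be the unstable plaque containing $\gamma$. If $V$ is a sector with level $t$ and walls $\beta_j$, choose unstable plaques $\beta_j'$ separating $\beta$ from $\beta_j$ in $D$. Take $y\in G\cap V\setminus(\alpha_s\cup\beta)$ so close to $\gamma'$ that $y$ lies on the same side of each $\beta_j'$ as $\beta$. Let $V_1$ be the component of $y$ in the complement of $\alpha_s\cup\beta\cup\bigcup_j\beta_j'$. Then $V_1\subset G$ is a negative sector. Its closure misses the walls $\beta_j$, and misses $\alpha_t$ because $t\notin h(\gamma)$. So $\overline{V_1}$ is connected, meets $V$ and misses $\partial V$. If $V=\interior D$, we omit the plaques $\beta_j'$.
\end{proof}

\begin{lemma}\label{terminal}
If there is a sector, then there is a positive sector containing no unstable arc with a dip, or a negative sector containing no unstable arc with a bump.
\end{lemma}

\begin{proof}
Otherwise, Lemma \ref{subsector} gives sectors $V_m$ of alternating signs, with $\overline{V_{m+1}}\subset V_m$ and with levels $t_{m+1}\in h(V_m)$. The levels of the positive sectors increase strictly, those of the negative sectors decrease strictly, and the former are smaller than the latter. So some number $t$ lies strictly between $t_m$ and $t_{m+1}$ for every $m$.

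Take an unstable arc in $D$ from a point of $\bigcap_mV_m$ to $\partial D$. It first leaves $V_m$ at a point of $\alpha_{t_m}$, and it leaves $V_{m+1}$ strictly before leaving $V_m$. Between these two exits it meets $\alpha_t$. Thus it meets $\alpha_t$ in infinitely many points, which contradicts cw$_F$-expansiveness.
\end{proof}

We now use the dynamics to remove the folds in the remaining direction.

\begin{proposition}\label{monotone}
There is an open set $V'\subset\interior D$ such that $h(V')$ contains an interval and $h$ is monotone along every unstable arc in $V'$.
\end{proposition}

\begin{proof}
If there are no dips or bumps in $\interior D$, take $V'=\interior D$. Otherwise, after reversing $I$ if necessary, Lemmas \ref{subsector} and \ref{terminal} give a positive sector $V$ without dips. Let $\tau$ be its level.

\smallskip
\emph{Step 1. There are $n\ge1$ and $\tau<t<t'<t''$, with $[t,t'']\subset h(V)$, such that}
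\begin{equation}\label{flip}
f^n\big(h^{-1}[t,t'']\big)\subset V\qquad\text{and}\qquad h(f^n(\alpha_t))>h(f^n(\alpha_{t'})).
\end{equation}
Here $h$ is constant on $f^n(\alpha_t)$ and on $f^n(\alpha_{t'})$, since these are stable continua in $D$.

The union of a wall with all unstable continua of diameter at most $r$ that meet it is an unstable continuum, so it is nowhere dense. We can therefore choose $x\in V$ such that no unstable continuum of diameter at most $r$ joins $x$ to a wall. By Corollary \ref{generic}, there are an interval $[a,b]\subset h(V)$ and times $n_k\to\infty$ with $f^{n_k}(\alpha_a)\to\{x\}$.

The continuum $\pi^{-1}[a,b]$ is not stable. So for large $k$ there is a least $b_k\in(a,b]$ such that
$$E_k=f^{n_k}\big(\pi^{-1}[a,b_k]\big)$$
has diameter at least $r/2$. The images of single plaques shrink uniformly, so $\diam E_k\to r/2$. By Lemma \ref{kato}(3), every limit of $(E_k)$ is an unstable continuum containing $x$. Hence, for large $k$, the set $E_k$ misses the walls and is not contained in $V$.

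Fix a large $k$ and put $n=n_k$. Let $u\in(a,b_k]$ be the least parameter with $f^n(\alpha_u)\not\subset V$. The continuum $f^n(\alpha_u)$ meets $\partial V$, so it meets $\alpha_\tau$. The function $g(s)=h(f^n(\alpha_s))$ is continuous on $[a,u)$. Since $k$ is large, $g(a)$ is close to $h(x)>\tau$, while $g(s)$ is close to $\tau$ when $s$ is close to $u$. Thus $g$ is not nondecreasing.

Let $F$ be the set of $s\in[a,u)$ with $f^n(h^{-1}(s))\not\subset V$. If distinct parameters $s_j$ tend to $s\in[a,u)$, the branches of $T$ attached to $I$ at $s_j$ have diameters tending to $0$. The sets $h^{-1}(s_j)$ then accumulate only on $\alpha_s$, whose image lies in $V$. So $F$ is locally finite in $[a,u)$, and $g$ fails to be nondecreasing on some open interval disjoint from $F$. We choose $t<t'<t''$ in that interval with $g(t)>g(t')$.

\smallskip
\emph{Step 2. The set $V'=V\cap h^{-1}(t',t'')$ contains no unstable arc with a bump.}
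Otherwise, Lemma \ref{subsector} gives a positive sector $V_1\subset V'$ with level $s\in(t',t'')$. Take an unstable crosscut of $D$ through a point $y\in V_1$. Followed from $y$ in either direction, it leaves $V$ through $\alpha_\tau$, and before that it meets $\alpha_t$. Let $\gamma\subset V$ be the subarc through $y$ that stops, in each direction, at the first point of $\alpha_t$.

In each direction, $\gamma$ leaves $V_1$ at height $s<h(y)$. After that its height stays at most $s$, because $V$ has no dips. Hence $\gamma\subset h^{-1}[t,t'']$, and $\gamma$ meets $\alpha_{t'}$. By \eqref{flip}, $f^n(\gamma)$ is an unstable arc in $V$ with a dip, a contradiction.

So $V'$ contains neither dips nor bumps, and $h(V')=(t',t'')$.
\end{proof}

\begin{lemma}\label{rectangle}
The set $V'$ contains a rectangle $R$ such that every unstable plaque of $R$ meets each stable side of $R$ at most once.
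\end{lemma}

\begin{proof}
Call $t\in(0,1)$ \emph{simple} if $h^{-1}(t)=\alpha_t$ and $\alpha_t$ is an arc. All but countably many $t$ are simple. Indeed, $T$ has at most countably many branch points, and by Moore's theorem every family of disjoint triods in the plane is countable. If $t$ is simple, an unstable arc in $V'$ meets $\alpha_t$ at most once, since otherwise monotonicity would put a subarc inside $\alpha_t$.

Choose a simple $t\in h(V')$ and an arc $A\subset\alpha_t\cap V'$ whose endpoints lie in different unstable plaques. Two disjoint unstable crosscuts separate these endpoints. They contain arcs $\beta_0,\beta_1\subset V'$ with interior points $y_0,y_1\in A$. On $\beta_i$ the height is monotone and equals $t$ only at $y_i$, so it takes values on both sides of $t$.

Let $A_t\subset A$ be the arc from $y_0$ to $y_1$. For simple $s>t$ close to $t$, each $\beta_i$ meets $\alpha_s$ exactly once, and we let $A_s\subset\alpha_s$ be the arc between these two points. The arcs $A_t$ and $A_s$, with subarcs of $\beta_0$ and $\beta_1$, bound a rectangle $R_s$. Every stable plaque meeting $R_s$ meets its boundary, so $t\le h\le s$ on $R_s$. If $t<s'<s$, then $\alpha_{s'}$ separates $A_t$ from $A_s$ in $R_s$, so $A_{s'}\subset R_s$ and $R_{s'}\subset R_s$. Consequently, the rectangles decrease to $\alpha_t\cap R_s$ as their upper level decreases to $t$.

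We claim that $\alpha_t\cap R_s=A_t$. The plaque $\alpha_t$ separates the endpoints of $\beta_i$, so it contains a crosscut through $y_i$. Hence both components of $\alpha_t\setminus A_t$ reach $\partial D$. They are disjoint from $\partial R_s$, so they lie outside $R_s$. This proves the claim. For $s$ close to $t$ we therefore have $R_s\subset V'$, and $R=R_s$ has the required property.
\end{proof}

\begin{lemma}\label{arc}
Let $R$ be a rectangle in which every unstable plaque meets each stable side at most once. Then every unstable plaque meets both stable sides, and the unstable dendrite of $R$ is an arc.
\end{lemma}

\begin{proof}
A stable side $A$ projects to an arc of the unstable dendrite, which contains the plaques of both unstable sides. If this arc were not the whole dendrite, some plaque outside it would separate $R$. That plaque would contain a crosscut with both endpoints on the other stable side, a contradiction.
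\end{proof}

\begin{proof}[Proof of Theorem \ref{foliation}]
Proposition \ref{monotone} and Lemmas \ref{rectangle} and \ref{arc} give a rectangle $R$ whose unstable dendrite is an arc. Apply Proposition \ref{monotone} to $f^{-1}$, with $D=R$ and with $I$ equal to this whole arc. The level sets of the height are now exactly the unstable plaques of $R$. On the resulting open set $V'$ the height is monotone along stable arcs and is constant on none of them. Hence a stable continuum and an unstable continuum in $V'$ meet at most once.

By Lemma \ref{rectangle}, $V'$ contains a rectangle $R'$, and Lemma \ref{arc} applies to both families of plaques of $R'$. Each stable plaque joins the two unstable sides, and each unstable plaque joins the two stable sides. So each stable plaque meets each unstable plaque, necessarily in a single point. The projection of $R'$ to the product of its two dendrites is therefore a continuous bijection onto a square.
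\end{proof}

\section{Transverse measures}

In this section, we assume that $f$ is cw$_N$-expansive and finish the proof of Theorem \ref{B}. Stable and unstable continua of diameter at most $r$ then meet in at most $N$ points. Arcs and boxes disjoint from $\Sigma$ are called \emph{regular}. A \emph{horizontal} of a box is one of its full horizontal segments. The letters $C$ and $\kappa$ denote positive constants, independent of the number of iterates, whose values may change from line to line.

\begin{definition}[Grids]
A \emph{grid} of mesh $\delta\le r/4$ is the union $\Gamma$ of the boundaries of finitely many regular boxes of diameter at most $\delta$, such that the components of $S\setminus\Gamma$ have diameter at most $\delta$. We write $\mc A$ and $\mc B$ for the families of stable and unstable sides of these boxes, and $\Gamma^s$ and $\Gamma^u$ for their unions.
\end{definition}

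Grids of any mesh exist by Theorem \ref{foliation}. We cover $\Sigma$ by finitely many disjoint open sets of diameter at most $\delta$, and cover the rest of $S$ by interiors of small regular boxes. Fix a grid. For a stable continuum $\alpha$ and an unstable continuum $\beta$, put
$$|\alpha|=1+\#(\alpha\cap\Gamma^u),\qquad|\beta|=1+\#(\beta\cap\Gamma^s),\qquad G_n=\sum_{\beta\in\mc B}|f^n(\beta)|.$$
Up to multiplicative constants, $G_n$ equals $1+\#(f^n(\Gamma^u)\cap\Gamma^s)$, and hence also $\sum_{\alpha\in\mc A}|f^{-n}(\alpha)|$.

\begin{lemma}\label{count}
The following hold.
\begin{enumerate}
\item An unstable continuum $\beta$ is a union of at most $|\beta|$ continua of diameter at most $\delta$.
\item If $\beta,\beta'$ are horizontals of a regular box, then $|f^n(\beta)|$ and $|f^n(\beta')|$ differ by at most $2\#\mc A$.
\item A regular unstable arc $\beta$ contains at least $\kappa|\beta|-3$ disjoint horizontals of one of the boxes of the grid, with $\kappa$ independent of $\beta$.
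\item Given a regular unstable arc $\beta$ and a regular box $R$, some $f^j(\beta)$ with $j\ge0$ contains a horizontal of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The points of $\beta\cap\Gamma^s$ are regular, so they have order at most two in the dendrite $\beta$. Hence $\beta\setminus\Gamma^s$ has at most $|\beta|$ components. Each of them lies in a side from $\mc B$ or in a component of $S\setminus\Gamma$.

For the other items, note that a component of the intersection of an unstable arc with a regular box is a horizontal, unless it contains an endpoint of the arc. The same holds for stable arcs and vertical segments. Applying this to the arcs $f^{-n}(\alpha)$, $\alpha\in\mc A$, gives (2). Applying it to the box of the side $\alpha\in\mc A$ that meets $\beta$ most often gives (3). For (4), divide $\beta$ into three arcs. By Corollary \ref{generic} and Lemma \ref{kato}(2), there is $j$ such that the image of the middle arc meets $R$ and the images of the other two have diameter larger than $r$.
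\end{proof}

\begin{proposition}\label{growth}
There is $\lambda\in(1,\infty)$ such that, for all $n\ge0$,
\begin{equation}\label{upper}
|f^n(\beta)|\le C\lambda^n|\beta|\quad\text{for every unstable continuum }\beta,
\end{equation}
and $|f^n(\beta)|\ge\kappa_\beta\lambda^n$, with $\kappa_\beta>0$, for every regular unstable arc $\beta$. The same holds for stable continua under $f^{-1}$, with the same $\lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{count}(1) and its stable version,
\begin{equation}\label{product}
\#(\alpha\cap\beta)\le N|\alpha||\beta|
\end{equation}
for all stable $\alpha$ and unstable $\beta$. Taking for $\alpha$ the arcs that form $f^{-n}(\Gamma^s)$, we get $|f^n(\beta)|\le CG_n|\beta|$. In the same way, $|f^{\pm1}(\beta)|\le C|\beta|$. In particular, $G_{n+m}\le CG_nG_m$. So $\lambda=\lim G_n^{1/n}$ exists and is finite, and $G_n\ge\kappa\lambda^n$.

Let $\beta$ be a regular unstable arc and let $\beta'\in\mc B$. By Lemma \ref{count}(4) and (2), there is $j$ with $|f^n(\beta')|\le|f^{n+j}(\beta)|+C$ for all $n$. Summing over $\beta'$ and using $|f(\cdot)|\le C|\cdot|$, we obtain $|f^n(\beta)|\ge\kappa_\beta G_n$.

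Next, $G_n\to\infty$. Indeed, an unstable arc has arbitrarily many disjoint subarcs, and all sufficiently large iterates of each of them meet $\Gamma^s$. By Lemma \ref{count}(3), for some $\beta\in\mc B$ the arc $f^n(\beta)$ contains at least $\kappa G_n-3$ disjoint horizontals of a box of the grid. By Lemma \ref{count}(2) and the preceding paragraph, the $f^m$-image of each of them meets $\Gamma^s$ in at least $\kappa G_m-C$ points. Hence $G_{n+m}\ge\kappa G_nG_m$ for all large $n$ and $m$. This gives $G_n\le C\lambda^n$, and $\lambda>1$ because $G_n\to\infty$. The stable statements follow by symmetry.
\end{proof}

A \emph{system of unstable lengths} assigns a finite Borel measure $\ell$ to each regular unstable arc. These measures must be compatible with restriction, invariant under the holonomy between horizontals of a regular box, and satisfy $\ell(f(E))=\lambda\ell(E)$. Systems of stable lengths are defined in the same way, with the factor $\lambda^{-1}$.

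\begin{proposition}\label{lengths}
There is a system of unstable lengths $\ell^u$ that has no atoms, is positive on arcs, and satisfies $\ell^u(\beta)\le C|\beta|$. Every system of unstable lengths is a multiple of $\ell^u$.
\end{proposition}

\begin{proof}
On each regular unstable arc consider the measures
$$\nu_j(E)=\lambda^{-j}\#\big(E\cap f^{-j}(\Gamma^s)\big),\qquad\bar\nu_n=\frac1n\sum_{j=0}^{n-1}\nu_j.$$
By \eqref{upper}, $\nu_j(\beta)\le C|\beta|$. The holonomy of a regular box changes $\nu_j$ by at most $C\lambda^{-j}$ in total variation. So, along a subsequence, $\bar\nu_n$ converges weakly on all horizontals of a countable family of regular boxes whose interiors cover $S\setminus\Sigma$.

Given $k$, a sufficiently short arc $\beta$ satisfies $|f^k(\beta)|\le C$, with $C$ independent of $k$, by cw$_N$-expansiveness. Then $\nu_j(\beta)=\lambda^{-k}\nu_{j-k}(f^k(\beta))\le C\lambda^{-k}$ for $j\ge k$. Hence the limits have no atoms, and $\ell^u(\beta)=\lim\bar\nu_n(\beta)$ exists along the subsequence for every regular unstable arc. This limit is holonomy invariant, and it is positive by Proposition \ref{growth}. The identity $\nu_j(f(E))=\lambda\nu_{j+1}(E)$ gives the scaling.

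Let $\ell$ be a nonzero system. By Lemma \ref{count}(4), it is positive on every arc. So the horizontals of the boxes of the grid have $\ell$-length at least some $a>0$. By Lemma \ref{count}(3),
$$\lambda^n\ell(\beta)=\ell(f^n(\beta))\ge a\big(\kappa|f^n(\beta)|-3\big),$$
and hence $\ell\ge a\kappa\,\ell^u$. Let $t$ be the largest number with $\ell\ge t\,\ell^u$. The system $\ell-t\,\ell^u$ dominates no positive multiple of $\ell^u$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is Theorem \ref{foliation}. Construct $\ell^u$ and its stable counterpart $\ell^s$ along a common subsequence. Measuring horizontal and vertical segments in regular boxes gives an atlas as in (1). Its uniqueness follows from Proposition \ref{lengths}. A conjugacy preserves stable and unstable continua, boxes and entropy. So it remains to prove (2) and the equality $h_{\rm top}(f)=\log\lambda$.

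\smallskip
\emph{The area is finite.} Let $m=\ell^u\times\ell^s$ be the area, which is invariant. Consider
$$m_n(E)=\frac1{n^2}\sum_{i,j=0}^{n-1}\lambda^{-i-j}\,\#\big(E\cap f^i(\Gamma^u)\cap f^{-j}(\Gamma^s)\big).$$
We have $m_n(S)\le C$, since $G_{i+j}\le C\lambda^{i+j}$. In a regular box $R$, up to a bounded number of partial segments, $f^i(\Gamma^u)$ consists of horizontals and $f^{-j}(\Gamma^s)$ consists of full vertical segments. Therefore $m(R)\le\liminf m_n(R)$ along our subsequence. Summing over disjoint regular boxes gives $m(S\setminus\Sigma)\le C$. We rescale $\ell^u$ so that $m$ is a probability measure.

\smallskip
\emph{The entropy is at most $\log\lambda$.} Given $\eps>0$, take $\delta$ as in Lemma \ref{kato} and a grid $\Gamma_1$ of mesh at most $\delta$. The set $\Gamma_1\cup f^{-n}(\Gamma_1)$ is a finite graph whose vertices have degree at most four and are intersections of a stable side with an unstable side. By \eqref{upper} and \eqref{product}, it has at most $C_\eps\lambda^n$ vertices. Up to a change of $C_\eps$, the same bound holds for the number of complementary components. The closures of these components cover $S$ and have diameter at most $\delta$ at times $0$ and $n$. They therefore have diameter at most $\eps$ at all intermediate times. Thus $h_{\rm top}(f)\le\log\lambda$.

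\smallskip
\emph{The entropy of $m$ is at least $\log\lambda$.} We follow the method of \cite{LS}. Let $\xi$ be the partition obtained by cutting the leaves of the unstable foliation of $S\setminus\Sigma$ along $\bigcup_{j\ge0}f^j(\Gamma^s)$. The points within unstable distance $\rho$ of this union have area at most $C\rho\sum_{j\ge0}\lambda^{-j}$. So, for almost every $x$, the atom $\xi(x)$ is a segment of positive length $L(x)$. These lengths are bounded, by Proposition \ref{lengths}. The partition is measurable, $f^{-1}\xi$ refines $\xi$, and the conditional measures of $m$ are normalized lengths. The conditional information of $f^{-1}\xi$ given $\xi$ is thus
$$\log\lambda+\log L(x)-\log L(f(x))\ge0.$$
A measurable coboundary that is bounded below has integral zero \cite{LS}. Rokhlin's inequality \cite{Ro} now gives $h_m(f)\ge H_m(f^{-1}\xi\mid\xi)=\log\lambda$.

By the variational principle, $h_m(f)=h_{\rm top}(f)=\log\lambda$.
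\end{proof}

\section{Classification}

We now prove Theorem \ref{A}. Recall that $f$ is \emph{pseudo-Anosov, with $1$-prongs allowed}, if it has a flat structure as in Theorem \ref{B}(1) for which $\Sigma$ is finite and each of its points is a cone point of angle $k\pi$ with $k\ge1$. Such a point is a $k$-prong.

We use two known theorems. Every cw$_1$-expansive surface homeomorphism is expansive \cite[Section 6]{Ar}. Every expansive surface homeomorphism is pseudo-Anosov without $1$-prongs \cite{Hi,Le}. The link with the previous sections is the next statement, which shows that folds can only come from spines.

\begin{proposition}\label{nospines}
A non-wandering cw$_F$-expansive surface homeomorphism without spines is cw$_1$-expansive.
\end{proposition}

\begin{proof}
Suppose that it is not. By Theorem \ref{dendrite}, there is a small disc $G_0$ bounded by one stable arc and one unstable arc.

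By Corollary \ref{generic} applied to $f^{-1}$, some unstable plaque of $G_0$ separates $G_0$, misses the unstable side, and has $\alpha$-limit set equal to $S$. It is disjoint from the compact invariant set $\Sigma\ne S$. It contains a crosscut $B$ with both endpoints on the stable side. We obtain a small disc $G$ bounded by a stable arc $A$ and the regular unstable arc $B$.

Let $e$ be a stable plaque of $G$ that is an endpoint of the stable dendrite and does not contain $A$. It meets $\partial G$ only at interior points of $B$. These points are regular, so at each of them $e$ enters the interior of $G$. If there were two such points, $e$ would contain a crosscut. Being nowhere dense, $e$ would then separate $G$, which is impossible for an endpoint. So $e$ is a nontrivial dendrite that meets $\partial G$ in a single point. It has an endpoint in $\interior G$, and this point is a spine.
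\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $f$ be non-wandering and cw$_F$-expansive, with finitely many spines. The spines form an invariant set. Lemma \ref{cover} in the appendix gives a finite regular branched covering $q\colon\widetilde S\to S$, branched over every spine, and a lift $\widetilde f$ that is non-wandering and cw$_F$-expansive.

We claim that $\widetilde f$ has no spines. If $q(\widetilde x)$ is not a branch value, it is not a spine, and we lift short stable and unstable arcs through it. If $q(\widetilde x)$ is a branch value, it is an endpoint of a short stable arc. This arc has at least two lifts starting at $\widetilde x$, and two of them form a stable arc with $\widetilde x$ in its interior. The same applies to unstable arcs.

By Proposition \ref{nospines}, $\widetilde f$ is cw$_1$-expansive. It is therefore expansive, and hence pseudo-Anosov. The deck group preserves stable and unstable continua, so it preserves the two foliations. It is normalized by $\widetilde f$. Averaging the transverse measures over the deck group, we obtain transverse measures that are invariant under this group and are still scaled by $\widetilde f$ by the factors $\lambda^{\pm1}$. The deck group then acts by isometries of the flat structure. The stabilizer of a point acts by rotations that preserve the horizontal direction, so their angles are multiples of $\pi$. The flat structure therefore descends to $S$, with finitely many cone points whose angles are multiples of $\pi$, and $f$ is pseudo-Anosov.

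Conversely, let $f$ be pseudo-Anosov with $1$-prongs allowed. It preserves a finite area of full support, so it is non-wandering. Its lift to a covering branched over all the $1$-prongs is a pseudo-Anosov map without $1$-prongs. The lift is expansive, and its small stable and unstable continua lie in local leaves of its foliations. Hence the same inclusion in local leaves holds for $f$. In a $k$-prong chart, a local stable leaf and a local unstable leaf meet in at most two points. So $f$ is cw$_2$-expansive, and its spines are its $1$-prongs.
\end{proof}

\section{Infinitely many spines}

In this section, we prove Theorem \ref{C} by gluing the sides of a square so that a five-fold baker's map becomes continuous.

Let $Q=[0,1]^2$ and $(\sigma_1,\dots,\sigma_5)=(2,1,3,5,4)$. On the strip $(i-1)/5\le x\le i/5$, define
$$F(x,y)=\begin{cases}\big(5x-i+1,\ (y+\sigma_i-1)/5\big),& i\text{ odd},\\[2pt]\big(i-5x,\ (\sigma_i-y)/5\big),& i\text{ even}.\end{cases}$$
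This map is two-valued on four vertical cuts, and its inverse is two-valued on four horizontal cuts. It commutes with the symmetry $\iota(x,y)=(1-x,1-y)$. The pairs of values of $F$ on the vertical cuts are
\begin{equation}\label{vert}
(0,y)\sim(0,\tfrac35-y)\ \ (0\le y\le\tfrac15),\qquad(0,y)\sim(0,\tfrac85-y)\ \ (\tfrac35\le y\le1),
\end{equation}
together with their images under $\iota$. The pairs of values of $F^{-1}$ on the horizontal cuts are
\begin{equation}\label{hor}
(x,0)\sim(\tfrac25-x,0)\ \ (0\le x\le\tfrac25),\qquad(x,1)\sim(x+\tfrac25,0)\ \ (0\le x\le\tfrac15),
\end{equation}
together with their images under $\iota$. On the sides of $Q$ we have $F(0,y)=(0,(y+1)/5)$ and $F^{-1}(x,0)=((2-x)/5,1)$, and the symmetric formulas.

Let $\sim$ be the equivalence relation generated by all forward iterates of the vertical pairs, all backward iterates of the horizontal pairs, and the pair $(\tfrac14,1)\sim(\tfrac34,0)$, which is the limit of the latter. Put $X=Q/{\sim}$. Up to $\iota$, the classes with more than two points are:
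\begin{itemize}
\item the \emph{corner class} $\{(0,0),(0,\tfrac35),(0,1),(\tfrac25,0)\}$;
\item the images of $\{(0,0),(0,\tfrac35),(0,1)\}$ under $F^n$, $n\ge1$;
\item the images of $\{(0,0),(\tfrac25,0),(0,1)\}$ under $F^{-n}$, $n\ge1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{C}]
The relation $\sim$ is closed, and its classes are pairwise unlinked in the circle $\partial Q$. Attach a round disc to $Q$ along $\partial Q$ and take the convex hulls of the classes in that disc. The identified pairs of segments sweep out bands of chords. The gaps between these bands are the hulls of the classes listed above. The bands accumulate only on the points $(0,\frac14)$ and $(1,\frac34)$ and on the chord from $(\frac14,1)$ to $(\frac34,0)$. So the hulls form an upper semicontinuous decomposition of the whole disc, and $X$ is a sphere by Moore's decomposition theorem.

By construction, $F$ and $F^{-1}$ respect $\sim$, so they induce a homeomorphism $f$ of $X$. It preserves Lebesgue measure, and hence is non-wandering.

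Call the image in $X$ of $\{x\}\times[0,1]$ a \emph{vertical line}, and define \emph{horizontal lines} similarly. Let $H$ be the union of the lines $y=0,1$, and let $L$ be the union of the lines $x=0,1$. Choose $\eps>0$ smaller than each of the following distances: between the lines $x=0$ and $x=1$, between $H$ and the line $y=\frac12$, and between $L$ and the line $x=\frac12$. All three are positive.

Let $A$ be a continuum whose forward iterates have diameter at most $\eps$. The set of $x$ for which $A$ meets the vertical line over $x$ contains no interval. Otherwise, since $F$ acts on $x$ by an expanding map with five full branches, some iterate of $A$ would meet all vertical lines. If $A$ misses $H$, then $x$ is a continuous function on $A$, so it is constant. If $A$ meets $H$, then $A$ misses the line $y=\frac12$. Off that line, vertical projection to the nearer horizontal side is a well-defined continuous map to $H$. Since $H$ is a countable union of segments and a point, each of its nontrivial subcontinua contains a segment. So $A$ projects to a point. In both cases, $A$ lies in at most three vertical lines.

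In the same way, a continuum whose backward iterates have diameter at most $\eps$ lies in at most four horizontal lines. Here we use the function $y\bmod1$ off $L$. Off the line $x=\frac12$, we use the horizontal projection to $L$ with its two corner classes identified.

A common point of a vertical line and a horizontal line is the image of their crossing point in $Q$ or of one of their four endpoints. Hence $f$ is cw$_N$-expansive with $N=60$.

Finally, each point $F^n(0,\frac45)$, $n\ge0$, is the tip of a fold of the left side. The stable continua near it that contain it lie in the line $x=0$, of which it is an endpoint. These points are distinct, so $f$ has infinitely many spines.
\end{proof}

\section{Appendix}

In this appendix, we construct the coverings used in the proof of Theorem \ref{A}. Lifts to unbranched coverings, and to a branched double covering, are treated in \cite{ACOS}.

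\begin{lemma}\label{cover}
Let $f$ be a non-wandering surface homeomorphism and let $P$ be a finite invariant set. There is a finite regular branched covering $q\colon\widetilde S\to S$, branched over every point of $P$, to which $f$ lifts. Any lift $\widetilde f$ is non-wandering. A continuum in $\widetilde S$ is stable (unstable) if and only if its projection is. If $f$ is cw$_F$-expansive, so is $\widetilde f$.
\end{lemma}

\begin{proof}
If $P$ is empty, take $q$ to be the identity. If $S$ is the sphere and $P$ is a single point, Brouwer's translation theorem gives a fixed point of $f^2$ in $S\setminus P$, and we add its orbit to $P$. Now $\pi_1(S\setminus P)$ is a finitely generated free group, in which the loops around the punctures are nontrivial. By residual finiteness, it has a characteristic subgroup of finite index containing none of these loops. The corresponding covering extends to a branched covering $q$, and $f$ lifts to it.

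Let $U\subset\widetilde S$ be nonempty and open, and choose a recurrent point $x\in q(U)$. The set $\widetilde f^{\,n}(q^{-1}(x))$ meets $U$ for infinitely many $n$. Since $q^{-1}(x)$ is finite, one of its points visits $U$ infinitely often. So $\widetilde f$ is non-wandering.

The fibers of $q$ are finite. By compactness, the diameters of a sequence of continua in $\widetilde S$ therefore tend to $0$ if and only if the diameters of their projections do. This proves the assertion on stable and unstable continua. Finally, $q$ is uniformly continuous. So a continuum with sufficiently small iterates lies in a fiber and is a point. Likewise, the intersection of two continua with sufficiently small forward and backward iterates, respectively, projects to a finite set and is finite.
\end{proof}

\end{document}
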